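\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{\it Remark\/}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\mn{\medskip\noindent}
\def\sn{\smallskip\noindent}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\Zp{\Z_p}
\def\Qp{\Q_p}
\def\CK{\mathbb{C}_K}
\def\O{\mathcal{O}}
\def\M{\mathcal{M}}
\def\R{\mathcal{R}}
\def\h{\mathfrak{h}}
\def\f{\varphi}
\def\s{\sigma}
\def\l{\lambda}
\def\Ainf{A_{\mathrm{inf}}}
\def\Acr{A_{\mathrm{crys}}}
\def\Bcr{B_{\mathrm{crys}}}
\def\BdR{B_{\mathrm{dR}}}
\def\Dcr{D_{\mathrm{crys}}}
\def\Dpst{D_{\mathrm{pst}}}
\def\Fil{\mathrm{Fil}}
\def\Gal{\mathrm{Gal}}
\def\GL{\mathrm{GL}}
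\def\End{\mathrm{End}}
\def\Ker{\mathrm{Ker}}
\def\Exp{\mathrm{Exp}}
\def\Sel{\mathrm{Sel}}
\def\tr{\mathrm{tr}}
\def\tor{\mathrm{tor}}
\def\Hiet{H^i_{\mathrm{et}}}
\def\XKbar{X_{\bar K}}
\def\upi{\underline{\pi}}
\def\uz{\underline{\zeta}}

\begin{document}
\begin{center}
{\LARGE Bounds of optimal growth

\smallskip
in the theorem of Kubo and Taguchi}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm
\begin{abstract}
\noindent
Let $K$ be a $p$-adic field and $X$ a proper smooth variety over $K$ with
potentially good reduction. For odd $i$, Kubo and Taguchi showed that only
finitely many classes in the $i$-th torsion cohomology of $X$ are fixed by
the Galois group of $K(K^{1/p^\infty})$. It is proved that, in the divisible
part of this cohomology, the logarithm of their number is $O_K(ib^2)$, where
$b$ is the $i$-th Betti number, and is $O_K(ib\min(i,b))$ if $X$ has good
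reduction. The latter order of growth is attained by direct summands of such
cohomologies. For the infinite residue fields allowed by Kubo and Taguchi, we
give a bound which depends only on the special fiber and the ramification
index.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $K$ be a complete discrete valuation field of characteristic $0$ with
residue field $k$ of characteristic $p>0$, and let $M=K(K^{1/p^\infty})$ be
the field generated over $K$ by the $p$-power roots of its elements. Let $X$
be a proper smooth variety over $K$ with potentially good reduction and
$i\geq1$ an odd integer. Put $V=\Hiet(\XKbar,\widehat\Z)\otimes\Q$, and let
$T\subset V$ be a $\widehat\Z$-lattice stable under the absolute Galois group
$G_K$. Extending a theorem of Imai (\cite{Imai}), Kubo and Taguchi
(\cite{KT}, Thm.\ 1.1) proved that $(V/T)^{G_M}$ is finite if $k$ is
{\it essentially of finite type}, that is, algebraic of finite separable
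degree over a purely transcendental extension of $\F_p$. Their argument does
not bound the order of this group. In this paper we bound it, and determine
how fast it can grow:

\begin{theorem}\label{thm:1}
There is an effectively computable absolute constant $C$ with the following
property. Assume that $K$ has finite degree $d$ over $\Qp$. Let $b$ be the
$i$-th Betti number of $X$, and let $\varepsilon$ be the order of the image
of the inertia group in $\GL(\Hiet(\XKbar,\Q_\ell))$, $\ell\ne p$. Then
\begin{equation}\label{eq:main}
  \#(V/T)^{G_M}\ \leq\ \bigl(p^{\min(i,b)}\,d\,\varepsilon\bigr)^{C\,d\,i\,b}.
\end{equation}
Here $\varepsilon=1$ if $X$ has good reduction, and $\varepsilon\leq12^b$ in
all cases. In particular, the order of $(V/T)^{G_M}$ is bounded in terms of
$p$, $d$, $i$ and $b$ alone.
\end{theorem}

Thus, for fixed $K$, the logarithm of the order is $O_K(ib\min(i,b))$ whenever
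$X$ has good reduction or $b\leq i$. For all odd $i$ and even $b$ there is an
$X$ with good reduction for which the order is at least $p^{ib/4}$
(Prop.\ \ref{prop:ex1}). So the growth of \eqref{eq:main} in $i$ is optimal,
and for good reduction so is its growth in $b$. The factor $\min(i,b)$ is not
an artifact of the proof. We prove \eqref{eq:main} for all pure compatible
systems (Thm.\ \ref{thm:system}), and we construct direct summands of the
cohomology of abelian varieties with good reduction for which the order is at
least $(\#k)^{ib\min(i,b)/512}$ (Prop.\ \ref{prop:ex2}). One point is left
open: we do not know whether $\varepsilon$ can be deleted from
\eqref{eq:main}. This matters only when the reduction is bad and $b$ is much
larger than $i$.

For infinite $k$, a bound in terms of $K$, $i$ and $b$ would include a case of
the uniform boundedness conjecture for abelian varieties over function fields
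of characteristic $p$. What we prove is that the choice of the lifting to
characteristic $0$ does not matter:

\begin{theorem}\label{thm:2}
Assume that $k$ is essentially of finite type, and let $Y$ be a proper smooth
variety over $k$. If $X$ has good reduction with special fiber $Y$, then the
order of $(V/T)^{G_M}$ is bounded by a constant which depends only on $Y$,
$i$ and the absolute ramification index $e_K$ of $K$.
\end{theorem}

An explicit constant is given in \eqref{eq:fiber}.

The bounds in the literature concern abelian varieties $A$ over $p$-adic
fields, that is, the case $i=1$. Clark and Xarles (\cite{CX}) bounded
$A(K)_\tor$. Ozeki bounded $A(M)_\tor$ in terms of $K$ and $g=\dim A$ when $A$
has complex multiplication (\cite{Ozeki2}). He made this explicit in
\cite{Ozeki3}, with a bound exceeding $p^{(2g)!}$; there he also raised the
question of the non-CM case. Our bound is exponential in $g$ for good
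reduction and in $g^2$ in general (Thm.\ \ref{thm:av}). For $p$ odd, $K$
unramified and $A$ with good reduction, Ozeki and Yoshida (\cite{OY})
determined the structure of $A(K(\mu_{p^\infty}))_\tor$. For finiteness over
other large fields, see \cite{Ozeki1}, and \cite{MO} in the global case.

The prime-to-$p$ part of $(V/T)^{G_M}$ is controlled by one Frobenius element,
so the problem lies in the $p$-part. For this we prove the following more
precise result, in which no assumption on Frobenius weights is made. We give
$\Qp(-r)$ the Hodge--Tate weight $r$, and put
$$
  K_\infty=K(\mu_{p^\infty}),\qquad \l_K=1+\lceil\log_pe_K\rceil .
$$

\begin{theorem}\label{thm:3}
Assume that $k$ is perfect. Let $V_p$ be a crystalline representation of $G_K$
of dimension $b\geq1$ whose set $R$ of Hodge--Tate weights lies in $[0,h]$,
where $h\geq1$, and put $D=\Dcr(V_p)$. Let $K_\infty\subset L\subset M$ be an
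intermediate field, with residue field $k_L$. Let $\delta\geq1$ be an integer
such that $\Gal(L/K_\infty)$ is topologically generated by $\delta$ elements,
or else let $\delta=4b^2$. Then there is an integer
$$
  c\ =\ O\bigl(\delta\,h\,(\l_K+\log_p\min(h,b))\bigr)
$$
such that, for every $G_K$-stable lattice $T_p$, the group $N=(V_p/T_p)^{G_L}$
satisfies:

\sn
(i) If $k_L$ is finite with $q=p^f$ elements, and $P$ is the characteristic
polynomial of $\f^f$ on $D\otimes_{W(k)}W(k_L)$, then
$$
  \#(p^cN)\ \leq\ \prod_{r\in R}|P(q^r)|_p^{-1}.
$$
(ii) In general, put $U_r=(D\otimes_{W(k)}W(\bar k))^{\f=p^r}$, a $p$-adic
representation of $G_k$. Then, with $U_r^\circ$ running over the
$G_{k_L}$-stable lattices in $U_r$,
$$
  \#(p^{c+hb}N)\ \leq\ \prod_{r\in R}\ \sup_{U_r^\circ}\ \#(U_r/U_r^\circ)^{G_{k_L}}.
$$
\end{theorem}

Note that $\#N\leq p^{nb}\,\#(p^nN)$ for every $n\geq0$.

Kubo and Taguchi show that $V_p^{G_M}$ is potentially a successive extension
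of Tate twists. We prove an integral form of this, in two parts:

\sn
(1) up to a group of small exponent, and over an extension of small degree,
$N$ is built from one Tate twist for each Hodge--Tate weight;

\sn
(2) up to a group of small exponent, a Tate twist of weight $r$ inside
$V_p/T_p$ embeds in the kernel of $\f-p^r$ on $D$ modulo a lattice.

\sn
The point is that, for fixed $\delta$, both losses are bounded independently
of $b$.

Section \ref{sec:pre} contains some estimates. We prove (1), (2) and Theorem
\ref{thm:3} in Section \ref{sec:p}, and add the primes $\ell\ne p$ in Section
\ref{sec:l}. Theorems \ref{thm:1} and \ref{thm:2} are deduced in Section
\ref{sec:coh}. Section \ref{sec:ex} gives the lower bounds, and Section
\ref{sec:app} two applications.

\mn
{\it Convention.}
The constants implied by $O(\cdot)$ without subscript are absolute and
effective. All primes $p$, including $2$, are allowed.

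\section{Preliminaries}\label{sec:pre}

In this section and the next, $k$ is perfect. Put $W=W(k)$, $K_0=W[1/p]$,
$e=e_K$ and $\l=\l_K$. Let $\CK$ be the completion of $\bar K$, with ring of
integers $\O$ and valuation $v$ normalized by $v(p)=1$. Let $I_K$ be the
inertia group and $\chi$ the $p$-adic cyclotomic character. Let $\pi$ be a
uniformizer of $K$, with Eisenstein polynomial $E$ over $K_0$. The usual bound
for the different (\cite{SerreLF}, Chap.\ III, \S6) and the inequality
$[\Zp^\times:\chi(I_K)]\leq e$ give
\begin{equation}\label{eq:lambda}
  v(E'(\pi))\leq\l,\qquad \chi(I_K)\supset1+p^{\l+1}\Zp .
\end{equation}
Let $K_\infty\subset L\subset M$. By Kummer theory $L/K$ is Galois,
$H=\Gal(L/K_\infty)$ is an abelian pro-$p$ group, and
\begin{equation}\label{eq:conj}
  \s\tau\s^{-1}=\tau^{\chi(\s)}\qquad(\s\in G=\Gal(L/K),\ \tau\in H).
\end{equation}
As in \cite{KT}, this relation is the basic tool. The first lemma makes
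Lemma 2.3 of \cite{KT} explicit.

\begin{lemma}\label{lem:residue}
(i) The group $\Gal(k_L/k)$ has exponent at most $2e^2$.

\sn
(ii) If $[K:\Qp]=d<\infty$, then $\#k_L\leq p^{2d}$, and $H$ is topologically
generated by $d+1$ elements.
\end{lemma}

\begin{proof}
The residue field $k_\infty$ of $K_\infty$ has degree
$[\chi(G_K):\chi(I_K)]\leq e$ over $k$. The group $\Gal(k_L/k_\infty)$ is a
quotient of $H$ on which $I_K$ acts trivially. By \eqref{eq:conj} it is killed
by the number of $p$-power roots of unity fixed by $I_K$, which is at most
$2e$. This proves (i).

In case (ii), $\Gal(k_L/k_\infty)$ is procyclic and all of $G_K$ acts
trivially on it. So its order divides $p^a=\#\mu_{p^\infty}(K)$. Since
$[\Zp^\times:\chi(G_K)]\geq p^a/2$, we have $[k_\infty:k]\leq2e/p^a$. Hence
$[k_L:k]\leq2e$. Finally, $H$ is a subquotient of
$\mathrm{Hom}(K^\times,\Zp(1))\simeq\Zp^{d+1}$.
\end{proof}

The next lemma uses Tate's normalized traces (\cite{Tate}) and Ax's theorem
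(\cite{Ax}). The latter says that if $F/K$ is algebraic and $x\in\CK$
satisfies $\s x-x\in\O$ for all $\s\in G_F$, then $x\in F+p^{-2}\O$.

\begin{lemma}\label{lem:Tate}
Put $n=2\l+4$.

\sn
(i) Let $Q\subset\CK/\O$ be a finite subgroup on which $G_{K_\infty}$ acts
trivially. Let $\gamma\in G_K$ satisfy $1\ne\chi(\gamma)\equiv1\pmod{p^2}$. If
$(\gamma-1)Q\subset p^nQ$, then $p^n(\gamma-1)Q=0$.

\sn
(ii) If $j\in\Z$ and $x\in\CK/\O$ satisfy $\s x=\chi(\s)^jx$ for all
$\s\in G_K$, then $p^{2n}jx=0$.
\end{lemma}

\begin{proof}
(i) For $x\in K_\infty$, let $\tr(x)$ be the average of the orbit of $x$ under
$\gamma$. The map $\tr$ is $K$-linear, and $\tr(\zeta)\in\{0,\zeta\}$ for
$\zeta\in\mu_{p^\infty}$. The minimal polynomial $E_m$ of $\pi$ over
$K_0(\mu_{p^m})$ divides $E$, and
$E_m'(\pi)\O_{K(\mu_{p^m})}\subset W[\mu_{p^m}][\pi]$. Hence
$p^\l\O_{K_\infty}\subset\O_K[\mu_{p^\infty}]$, and so $p^\l\tr$ preserves
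$\O_{K_\infty}$.

By Ax's theorem $p^2Q\subset K_\infty/\O_{K_\infty}$. Let $Q'$ be the image of
$p^2Q$ under $p^\l(1-\tr)$, let $p^j$ be the exponent of $Q'$, and put
$j'=\max(j-n,0)$. Every element of $Q'$ has a representative
$x\in\Ker(\tr)$. Since $(\gamma-1)Q'\subset p^nQ'$, we have
$(\gamma-1)x\in p^{-j'}\O$. By Ax's theorem again, $x-x_0\in p^{-j'-2}\O$ for
some $x_0\in K_\infty$ fixed by $\gamma$. Then
$x=(1-\tr)(x-x_0)\in p^{-j'-2-\l}\O$. Thus $j\leq j'+\l+2$, which forces
$j\leq\l+2$. As $p^{\l+2}(\gamma-1)Q=(\gamma-1)Q'$, the claim follows.

(ii) Apply (i) to $Q=\Z x$ and a $\gamma$ with $\chi(\gamma)=1+p^n$. Such a
$\gamma$ exists by \eqref{eq:lambda}.
\end{proof}

Let $\Ainf\subset\Acr\subset\BdR^+$ be Fontaine's rings and
$\theta:\BdR^+\to\CK$ the usual map. Let $\uz$ and $\upi$ be compatible
systems of primitive $p$-power roots of $1$ and of $p$-power roots of $\pi$.
Put $t=\log[\uz]$, $\mu=[\uz]-1$ and $\xi=\mu/\f^{-1}(\mu)$. The Kummer
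cocycle $\kappa_\pi$ is defined by $\s\upi=\uz^{\kappa_\pi(\s)}\upi$.

\begin{lemma}\label{lem:period}
(i) If $r\geq0$ and the image of $z\in\O_K\otimes_W\Acr$ in $\BdR$ lies in
$\Fil^r$, then $v(\theta(z/t^r))\geq-(\l+2)r$.

\sn
(ii) Let $\h$ be a finite abelian $p$-group on which $G_K$ acts by $\chi$.
Then the image of $H^1(G_K,\h)\to H^1(G_K,\h\otimes\O)$ is killed by
$p^{\l+2}$.
\end{lemma}

\begin{proof}
Put $\eta=[\upi]-\pi$. Both $\xi$ and $E([\upi])$ generate the kernel of
$\theta$ on $\Ainf$. Modulo $\Fil^2$ we have $E([\upi])\equiv E'(\pi)\eta$ and
$t\equiv\xi\f^{-1}(\mu)$, and $\theta(\f^{-1}\mu)=\zeta_p-1$. Hence
\begin{equation}\label{eq:eta}
  v(\theta(\eta/t))=-v(E'(\pi))-\tfrac1{p-1}\ \geq\ -\l-1 .
\end{equation}

(i) Modulo $\Fil^{r+1}$, the element $r!\,z$ is congruent to some
$z'\in\O_K\otimes_W\Ainf$. The quotient of this ring by $\eta$ is
$\Ainf/E([\upi])=\O$, and $\eta$ is a uniformizer of $\BdR^+$. So $z'$ is
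divisible by $\eta^r$ in this ring. Now use \eqref{eq:eta} and $v(r!)\leq r$.

(ii) We may assume $\h=\Z/p^m(1)$. Then $H^1(G_K,\h)=K^\times/(K^\times)^{p^m}$
is generated by the classes $\kappa_\pi$ of uniformizers. Put
$y=\theta(\log([\upi]/\pi)/t)=\theta(\eta/t)/\pi$. Then
$\chi(\s)\s(y)-y=\kappa_\pi(\s)$, and $v(y)\geq-\l-2$ by \eqref{eq:eta}.
\end{proof}

\begin{lemma}\label{lem:phi}
Let $D$ be an $F$-isocrystal of dimension $b$ over $K_0$, let
$\Lambda\subset D$ be a $\f$-stable $W$-lattice, and let $r\geq0$. Let
$(D/\Lambda)^{\f=p^r}$ denote the kernel of $\f-p^r$ on $D/\Lambda$.

\sn
(i) If $k\subset\F_q$, $q=p^f$, and $P$ is the characteristic polynomial of
$\f^f$ on $D\otimes W(\F_q)$, then
$\#(D/\Lambda)^{\f=p^r}\leq|P(q^r)|_p^{-1}$.

\sn
(ii) Put $\breve\Lambda=\Lambda\otimes W(\bar k)$,
$U_r=(\breve\Lambda[1/p])^{\f=p^r}$ and $U_r^\circ=U_r\cap\breve\Lambda$. Then
$p^{rb}(D/\Lambda)^{\f=p^r}$ is contained in $(U_r/U_r^\circ)^{G_k}$.
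\end{lemma}

\begin{proof}
(i) We may assume $k=\F_q$. As a $\Qp$-linear map, $\f$ has characteristic
polynomial $P(Z^f)$. So $\f-p^r$ has determinant $\pm P(q^r)$.

(ii) It suffices to show $p^{rb}\breve\Lambda\subset(\f-p^r)\breve\Lambda$,
for then $(\f-p^r)a\in\Lambda$ implies $p^{rb}a\in U_r+\breve\Lambda$. Put
$\psi=p^{-r}\f$ and let $y\in\breve\Lambda$. There is a relation
$\sum_{j=0}^ba_j\psi^jy=0$ with $a_j\in W(\bar k)$ not all divisible by $p$.
The $\Zp$-linear endomorphism $z\mapsto\sum_j\f^{-j}(za_j)$ of $W(\bar k)$ is
surjective modulo $p$, hence surjective. Choose $z$ with image $-1$, and put
$$
  x_j=-\f^j\Bigl(1+\sum_{l\leq j}\f^{-l}(za_l)\Bigr),\qquad
  x=\sum_{j<b}x_j\psi^jy .
$$
Then $x_b=0$, $x_0=-1-za_0$ and $\f(x_{j-1})-x_j=za_j$, so that
$(\psi-1)x=y$. Hence $p^{rb}y=(\f-p^r)(p^{r(b-1)}x)$, and
$p^{r(b-1)}x\in\breve\Lambda$.
\end{proof}

\section{$p$-adic representations}\label{sec:p}

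We keep the notation of Theorem \ref{thm:3}, but write $V$ and $T$ for $V_p$
and $T_p$. Put
$$
  \omega=(p^\l t)^h,\qquad c_0=(2\l+2)h .
$$
By Lemma \ref{lem:period} (i),
\begin{equation}\label{eq:omega}
  \omega\notin p^{c_0+1}\Acr .
\end{equation}

We begin with an integral comparison whose denominators do not depend on
$b$. It comes from the trick of Dwork and Berthelot--Ogus (\cite{BO}): a
crystal on $\O_K/p$ becomes constant after $\lceil\log_pe\rceil$ Frobenius
twists. For prismatic forms of this trick see \cite{BS} and \cite{AY}, and for
other bounds of this kind see \cite{Liu} and \cite{GL}.

\begin{proposition}\label{prop:lattice}
There is a $\f$-stable $W$-lattice $\Lambda\subset D$ such that, in
$V\otimes\Bcr=D\otimes\Bcr$,
$$
  \omega\,(T\otimes_{\Zp}\Acr)\ \subset\ \Lambda\otimes_W\Acr\ \subset\
  T\otimes_{\Zp}\Acr .
$$
\end{proposition}

\begin{proof}
By Bhatt and Scholze (\cite{BS}, Thm.\ 5.6), every lattice in a crystalline
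representation is the \'etale realization of a finite locally free
$F$-crystal on the absolute prismatic site of $\O_K$. Let $\mathcal E$ be the
one for $T$. Let $\M$ be its value on the prism $(\Ainf,(\f(\xi)))$, where
$\Ainf/\f(\xi)$ is identified with $\O$ by $\theta\circ\f^{-1}$. This is a
finite free Breuil--Kisin--Fargues module with $G_K$-action. By \cite{BMS},
Lem.\ 4.26, we have $\M[1/\mu]=T\otimes\Ainf[1/\mu]$, compatibly with $\f$ and
$G_K$.

The map $\f^\l:\Ainf\to\Acr$ is a $G_K$-equivariant morphism from this prism
to $(\Acr,(p))$. The resulting map $\O_K\to\Acr/p$ sends $\pi$ to
$[\upi]^{p^{\l+1}}$. This is zero, because $p^{\l+1}\geq pe$ and
$\xi^p\in p\Acr$. So $\O_K$ maps into $k\subset\Acr/p$, and the inclusion
$(W,(p))\to(\Acr,(p))$ becomes a morphism of prisms over $\O_K$, invariant
under $G_K$. Let $\Lambda$ be the value of $\mathcal E$ on this $(W,(p))$. The
crystal property gives
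\begin{equation}\label{eq:crystal}
  \Lambda\otimes_W\Acr\ =\ \M\otimes_{\Ainf,\f^\l}\Acr ,
\end{equation}
compatibly with $\f$ and $G_K$, where $G_K$ acts trivially on $\Lambda$. Now
$\f^\l(\mu)=\exp(p^\l t)-1$ is $p^\l t$ times an element of $1+\Fil^1\Acr$,
which is a unit. Hence $\Lambda\otimes\Bcr=V\otimes\Bcr$, and so
$\Lambda[1/p]=D$.

The elements $\f^j(\xi)$, $j\geq1$, are units in $\BdR^+$. So
\eqref{eq:crystal} gives $\M\otimes\BdR^+=D\otimes\BdR^+$. This lattice lies
between $t^hV\otimes\BdR^+$ and $V\otimes\BdR^+$, since $R\subset[0,h]$. By
Fargues' theorem (\cite{BMS}, Thm.\ 4.28), the functor
$\M\mapsto(T,\M\otimes\BdR^+)$ is fully faithful on finite free
Breuil--Kisin--Fargues modules. Therefore
$$
  \mu^h\,(T\otimes\Ainf)\ \subset\ \M\ \subset\ T\otimes\Ainf ,
$$
and base change by $\f^\l$ gives the asserted inclusions. Finally, for
$x\in\M$ we have $\f(x)\in\M[1/\f(\xi)]$ and $\mu^h\f(x)\in\M$. As $\mu$ is
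not a zero divisor modulo $\f(\xi)$, we get $\f(x)\in\M$. By
\eqref{eq:crystal}, $\Lambda$ is $\f$-stable.
\end{proof}

Part (2) of the Introduction follows by applying this proposition to a
lattice in $V\oplus\Qp(-r)$.

\begin{lemma}\label{lem:twist}
Let $0\leq r\leq h$, and let $Q\subset V/T$ be a subgroup on which $G_K$ acts
by $\chi^{-r}$. Then there is a homomorphism $Q\to(D/\Lambda)^{\f=p^r}$ whose
kernel is killed by $p^{3c_0}$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:lattice} and \eqref{eq:omega},
\begin{equation}\label{eq:DT}
  D\cap(T\otimes\Acr)\ \subset\ p^{-c_0}\Lambda .
\end{equation}
Let $x\in V$ represent an element of $Q$, and let $w$ be a basis of $\Zp(-r)$.
Then $\tilde T=T\oplus\Zp(x+w)$ is a $G_K$-stable lattice in
$V\oplus\Qp(-r)$. Let $\tilde\Lambda\subset D\oplus K_0t^rw$ be the lattice
given for $\tilde T$ by Proposition \ref{prop:lattice}, and let $p^jWt^rw$ be
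its image in the second summand. From
$\omega(x+w)\in\tilde\Lambda\otimes\Acr$ and \eqref{eq:omega} we get
$j\leq c_0$. So $a+p^{c_0}t^rw\in\tilde\Lambda$ for some $a\in D$. This
element lies in $\tilde T\otimes\Acr$, which means that
\begin{equation}\label{eq:a}
  a-p^{c_0}t^rx\ \in\ T\otimes\Acr .
\end{equation}
By \eqref{eq:DT}, the condition \eqref{eq:a} determines $p^{c_0}a$ modulo
$\Lambda$, as an additive function of $x$ modulo $T$. This defines a
homomorphism $Q\to D/\Lambda$. Moreover,
$$
  (\f-p^r)a=(\f-p^r)(a+p^{c_0}t^rw)\ \in\ D\cap\tilde\Lambda\ \subset\
  D\cap(T\otimes\Acr),
$$
so the image is killed by $\f-p^r$. If $p^{c_0}a\in\Lambda$, then
\eqref{eq:a} gives $p^{2c_0}\omega x\in T\otimes\Acr$. Hence $p^{3c_0}x\in T$
by \eqref{eq:omega}.
\end{proof}

For Part (1) we need two more lemmas. Put $T_\O=T\otimes\O$.

\begin{lemma}\label{lem:HT}
(i) The elements of $T_\O$ on which $G_K$ acts by one of the characters
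$\chi^{-r}$, $r\in R$, span an $\O$-module containing $p^{2c_0}T_\O$.

\sn
(ii) There are $r_1,\dots,r_b\in R$ and $\O$-linear maps
$f_1,\dots,f_b:(V/T)\otimes\O\to\CK/\O$ such that
$f_l(\s x)=\chi(\s)^{-r_l}\s f_l(x)$ for $\s\in G_K$, and such that
$\bigcap_l\Ker f_l$ is killed by $p^{2c_0}$.
\end{lemma}

\begin{proof}
Choose a basis $y_1,\dots,y_b$ of $\Lambda\otimes_W\O_K$ adapted to the Hodge
filtration, with $y_l$ of degree $r_l$. The $t^{-r_l}y_l$ form a basis of
$V\otimes\BdR^+$. So the $w_l=\theta(t^{-r_l}y_l)$ form a basis of
$V\otimes\CK$, and $\s w_l=\chi(\s)^{-r_l}w_l$. Let $\mathcal L$ be their
$\O$-span.

The coordinates of $y_l$ in a basis of $T$ come from $\O_K\otimes\Acr$ and lie
in $\Fil^{r_l}$. So $p^{c_0}\mathcal L\subset T_\O$ by Lemma \ref{lem:period}
(i). Conversely, for $x\in T$ write $\omega x=\sum z_ly_l$ with
$z_l\in\O_K\otimes\Acr$. Then
$x=p^{-\l h}\sum(z_l/t^{h-r_l})\,t^{-r_l}y_l$, so that $z_l\in\Fil^{h-r_l}$.
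The same lemma gives $T_\O\subset p^{-c_0}\mathcal L$. This proves (i). For
(ii), take the coordinates in the basis $(p^{-c_0}w_l)$.
\end{proof}

The next lemma is a weak ramification bound. We use Fontaine's method
(\cite{Fontaine}; cf.\ \cite{CL} for finer bounds when $p$ is odd).

\begin{lemma}\label{lem:ram}
There is a $\s\in G_K$ which acts trivially on $T/pT$ and satisfies
$2\leq v(\chi(\s)-1)=O(\l+\log_p\min(h,b))$.
\end{lemma}

\begin{proof}
We may assume that $k$ is algebraically closed. By \eqref{eq:lambda}, a Sylow
pro-$p$ subgroup of $G_K$ contains a $\gamma$ with $\chi(\gamma)=1+p^{\l+1}$.
It is unipotent on $T/pT$, so $\gamma^{p^n}$ acts trivially if $p^n\geq b$.
This gives the bound $O(\l+\log_pb)$. It remains to get $O(\l+\log_ph)$.

Let $G_\pi=\{\s\in G_K\mid\kappa_\pi(\s)=0\}$. By the theory of fields of
norms, this is the absolute Galois group of $F=k((u))$. We first show that
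\begin{equation}\label{eq:Gpi}
  \chi(G_\pi)\ \supset\ 1+p^{2\l+2}\Zp .
\end{equation}
Suppose that $\kappa_\pi\equiv0\pmod{p^{\l+2}}$ on $G_{K_\infty}$. Then
$\kappa_\pi(\gamma\s)\equiv\kappa_\pi(\s\gamma)$ for all $\s$, that is,
$p^{\l+1}\kappa_\pi(\s)\equiv(\chi(\s)-1)\kappa_\pi(\gamma)$. So
$\pi^{p^{\l+1}}$ is a $p^{\l+2}$-th power in $K$, which is absurd. Hence
$\kappa_\pi(G_{K_\infty})$ contains $p^{\l+1}\Zp$, and in particular
$\kappa_\pi(\gamma^{p^{\l+1}})$. Thus $G_{K_\infty}\gamma^{p^{\l+1}}$ meets
$G_\pi$, which proves \eqref{eq:Gpi}.

Put $a=eh$ and $m=2a+1$. By Kisin (\cite{Kisin}, Cor.\ 1.3.15, Prop.\ 2.1.5
and Lem.\ 2.1.15), $T|_{G_\pi}$ comes from a free Breuil--Kisin module of
height $\leq h$. So there is a $b\times b$ matrix $B$, with $B$ and
$u^aB^{-1}$ both over $k[[u]]$, such that the dual of $T/pT$ is the
$G_\pi$-module
$$
  S=\{x\in(F^{\mathrm{sep}})^b\mid x^{(p)}=xB\}.
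$$
Here $x^{(p)}$ is the vector of $p$-th powers. Let $v_u(x)$ be the least
$u$-adic valuation of a coordinate of $x$. The equation shows that
$0\leq v_u(x)\leq a$ for $0\ne x\in S$.

Let $F'/F$ be algebraic and $\rho:\O_{F(S)}\to\O_{F'}/u^m$ a
$k[[u]]$-algebra homomorphism. For $x\in S$, lift $\rho(x)$ to
$y\in\O_{F'}^b$. The map $z\mapsto(y^{(p)}-yB+z^{(p)})B^{-1}$ is a contraction
of $\{z\in F(y)^b\mid v_u(z)\geq a+1\}$. For its fixed point $z$ we have
$y+z\in S\cap F'^b$. Distinct $x,x'\in S$ give distinct solutions, because some
coordinate of $x-x'$ divides $u^a$, so that
$\rho(x)\not\equiv\rho(x')\pmod{u^{a+1}}$. Hence $F(S)\subset F'$. This says
that $F(S)/F$ has Fontaine's property $(P_m)$, which implies that the upper
ramification group $G_F^m$ acts trivially on $S$ (\cite{Fontaine},
Prop.\ 1.5; \cite{Yoshida}).

The character $\psi=\chi^{2(p-1)}$ defines a totally ramified $\Zp$-extension
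of $F$. By Artin--Schreier--Witt theory its upper breaks satisfy $u_1\geq1$
and $u_{j+1}\geq pu_j$ (\cite{Garuti}, Thm.\ 1.1). So $\psi(G_F^m)$ contains
$\psi(G_F)^{p^n}$, where $n=\lceil\log_pm\rceil$. By \eqref{eq:Gpi},
$\chi(G_F^m)\supset1+p^{2\l+3+n}\Zp$, and the lemma follows.
\end{proof}

Now we can prove Part (1).

\begin{proposition}\label{prop:devissage}
Let $N\subset(V/T)^{G_L}$ be a finite $G_K$-submodule. Then there are a finite
extension $K'/K$ inside $L$ and an integer $c_1\geq0$, with
$$
  \l_{K'}=O\bigl(\delta(\l_K+\log_p\min(h,b))\bigr),\qquad c_1=O(h\l_{K'}),
$$
and, for each $r\in R$, a $G_{K'}$-subquotient $Q_r$ of $N$ on which $G_{K'}$
acts by $\chi^{-r}$, such that the abelian group $p^{c_1}N$ is a subquotient
of $\bigoplus_{r\in R}Q_r$.
\end{proposition}

\begin{proof}
{\it Step 1: a first extension of $K$.}
Write $N=T'/T$. Let $F/K$ be the extension cut out by
$T/p^2T\oplus T'/p^2T'\oplus\mu_{p^2}$, and put $K_1=F\cap L$. Apply Lemma
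\ref{lem:ram} to $T\oplus T'$ and take a $p$-th power. This gives $\s\in G_F$
with $2\leq s:=v(\chi(\s)-1)=O(\l+\log_p\min(h,b))$.

Let $\bar H$ be the image of $H$ in $\Gal(K_1/K)$. Since $\s$ is trivial on
$K_1$, the index of $\bar H$ is at most $p^s$, and $\bar H$ is killed by $p^s$
by \eqref{eq:conj}. Also $\bar H$ is generated by $\delta$ elements. (If
$\delta=4b^2$, this is because it is a $p$-group which is a subquotient of
$\GL_b(\Z/p^2)^2$.) Thus $[K_1:K]\leq p^{s(\delta+1)}$, and $\l_{K_1}$
satisfies the bound required of $\l_{K'}$.

Replace $K$ by $K_1$, so that from now on $\l=\l_{K_1}$. Then
$\mu_{p^2}\subset K$, and $G=\Gal(L/K)$ is a pro-$p$ group. Every element of
$G$ lifts to some $\s\in G_F$, and $(\s-1)/p^2$ preserves $T$ and $T'$. Hence
$G$ acts on $N$ through $1+p^2\End(N)$.

\sn
{\it Step 2: logarithms.}
For $\tau\in H$ write $\tau=1+p^2\beta_\tau$ on $N$. The restrictions of the
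$\beta_\tau$ to $N_1=p^4N$ are uniquely determined. They commute, since
$\beta_\tau\beta_{\tau'}(p^4x)=(\tau-1)(\tau'-1)x$. So they generate a
commutative ring $\R\subset\End(N_1)$ normalized by $G$. The series
$\log(1+p^2Z)$ and $\exp(p^2Z)-1$ are $p^2Z$ times restricted power series
over $\Zp$, so they define inverse isomorphisms between the groups $1+p^2\R$
and $p^2\R$. Put $\nabla_\tau=\log\tau$. By \eqref{eq:conj},
\begin{equation}\label{eq:nabla}
  \s\nabla_\tau\s^{-1}=\chi(\s)\nabla_\tau\qquad(\s\in G).
\end{equation}

Let $\Pi$ be a product of $h+1$ operators $\nabla_\tau$. Write $N_1=T_1/T$,
and view $\Pi$ as an $\O$-linear map $T_1\otimes\O\to(V/T)\otimes\O$. Suppose
that $G_K$ acts on $w\in T_1\otimes\O$ by $\chi^{-r}$, with $r\in R$. With
$f_l$ as in Lemma \ref{lem:HT} (ii), it then acts on $f_l(\Pi w)$ by
$\chi^j$, where $j=h+1-r+r_l$ lies in $[1,2h+1]$. By Lemma \ref{lem:Tate}
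(ii), $f_l(\Pi w)$ is killed by $p^{4\l+8+2h}$. By Lemma \ref{lem:HT}, applied
to $T_1$ and to $T$, it follows that $\Pi$ vanishes on
$$
  N_2=p^{4c_0+4\l+8+2h}N_1 .
$$
Replace $\R$ by its image in $\End(N_2)$, and let $\h\subset\R$ be the
additive group of the $\nabla_\tau$. Any product of $h+1$ elements of $\h$ is
zero.

\sn
{\it Step 3: removing the action of $H$.}
Let $\gamma_0\in G$ lift a generator of $G/H\simeq\Zp$. Each $\s\in G$ is
uniquely a product $\tau_\s\s_0$ with $\tau_\s\in H$ and
$\s_0\in\gamma_0^{\Zp}$. The map $\kappa(\s)=\nabla_{\tau_\s}$ is a cocycle of
$G_K$ with values in $\h$, on which $G_K$ acts by $\chi$. Put $a=\l+2$. By
Lemma \ref{lem:period} (ii), there is a $y\in\h\otimes\O$ with
$\s(y)=y+p^a\kappa(\s)$. We regard $y$ as an element of $\R\otimes\O$. Put
$A=(a+1)h$ and
$$
  \Exp(Z)=\sum_{j=0}^h\frac{p^{A-aj}}{j!}Z^j\ \in\ \Zp[Z].
$$
By Step 2, we have $\Exp(z)\Exp(z')=p^A\Exp(z+z')$ for $z,z'$ in the ideal of
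$\R\otimes\O$ generated by $\h$. Also $\Exp(p^a\nabla_\tau)=p^A\tau$. Indeed,
if $\nabla_\tau=p^2\beta$ and $j>h$, then the $j$-th term of
$p^A\exp(p^2\beta)$ is
$(p^{A+2(j-h-1)}/j!)\,\beta^{j-h-1}\nabla_\tau^{h+1}$. Its coefficient is
integral because $v(j!)\leq j-1$, so the term is zero.

Therefore $U=p^A\Exp(-y)$ satisfies
$$
  \s(U)\,\tau_\s=\Exp(-y-p^a\kappa(\s))\,\Exp(p^a\kappa(\s))=U,\qquad
  \Exp(y)\,U=p^{3A}.
$$
For $x\in N_2$ we get $\s(Ux)=U(\s_0x)$ in
$N_2\otimes\O\subset(V/T)\otimes\O$. Put $g_l(x)=f_l(Ux)$. The common kernel
of the maps $g_l:N_2\to\CK/\O$ is killed by $p^{2c_0+3A}$, and
\begin{equation}\label{eq:g}
  \s g_l(x)=g_l(\chi(\s)^{r_l}\s_0x)\qquad(\s\in G_K).
\end{equation}

\sn
{\it Step 4: eigenvalues.}
Put $n=2\l+4$, $\gamma=\gamma_0^{p^n}$ and $z=\chi(\gamma)$. By
\eqref{eq:lambda}, $n\leq v(z-1)\leq n+\l+1$. By Step 1,
$(z^{r_l}\gamma-1)N_2\subset p^nN_2$. So \eqref{eq:g} shows that $g_l(N_2)$
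satisfies the hypotheses of Lemma \ref{lem:Tate} (i). Hence $g_l$ vanishes on
$p^n(\gamma-z^{-r_l})N_2$. It follows that $\prod_{r\in R}(\gamma-z^{-r})$
kills
$$
  N_3=p^{n+2c_0+3A}N_2 .
$$
For $r\in\Z$, let $Z_r$ be the kernel of $\gamma-z^{-r}$ on $N_3$. Put
$B=h(v(z-1)+1)$. For $r\in R$, the product of the $z^{-r}-z^{-r'}$ over
$r'\in R\smallsetminus\{r\}$ has valuation at most
$h\,v(z-1)+v(r!\,(h-r)!)\leq B$. So Lagrange interpolation gives
\begin{equation}\label{eq:Lagrange}
  p^BN_3\ \subset\ \sum_{r\in R}Z_r .
\end{equation}

\sn
{\it Step 5: the subquotients.}
By \eqref{eq:nabla}, $\h Z_r\subset Z_{r-1}$. Put
$Z_r'=\sum_{j=1}^h\h^jZ_r$ and $Q_r=(Z_r+Z_r')/Z_r'$. The group $Z_r\cap Z_r'$
is killed by $\prod_{j=1}^h(1-z^j)$, hence by $p^B$. So $p^BZ_r$ is a quotient
of $Q_r$. By \eqref{eq:Lagrange}, $p^{2B}N_3$ is a subquotient of
$\bigoplus_{r\in R}Q_r$. We have $p^{2B}N_3=p^{c_1}N$ with $c_1=O(h\l)$.

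Let $H'$ be the group of $\tau\in H$ with $\nabla_\tau\in p\h$. Its index in
$H$ is $\#(\h/p\h)\leq p^\delta$, since $\h$ is a quotient of $H$ and a
subgroup of $\End(N_2)$. An element of $H'$ acts on $N_2$ as
$\sum_{j\leq h}(p^j/j!)\nabla^j$ for some $\nabla\in\h$. So $H'$ preserves
$Z_r'$ and $Z_r+Z_r'$, and acts trivially on $Q_r$. The element $\gamma$ also
preserves these groups, and acts on $Q_r$ by $z^{-r}$. Let $K'$ be the fixed
field of $H'\gamma^{\Zp}$. Then $G_{K'}$ acts on $Q_r$ by $\chi^{-r}$, and
$\l\leq\l_{K'}\leq\l+n+\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
The group $(V/T)^{G_L}$ is the increasing union of its finite
$G_K$-submodules, so it suffices to prove the inequalities for such a
submodule $N$. Take $K'$, $c_1$ and $Q_r$ from Proposition
\ref{prop:devissage}. Each $Q_r$ is a subgroup of $V/T_r$ for some
$G_{K'}$-stable lattice $T_r$. Let $D'$ be the crystalline module of
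$V|_{G_{K'}}$, and apply Lemma \ref{lem:twist} over $K'$. We find $\f$-stable
lattices $\Lambda_r\subset D'$ such that $p^cN$ is a subquotient of
$$
  \bigoplus_{r\in R}(D'/\Lambda_r)^{\f=p^r}
$$
for every $c\geq c_1+3(2\l_{K'}+2)h$. So $c$ may be chosen independently of
$N$ and $T$, and of the asserted size. The residue field of $K'$ lies in
$k_L$. Hence (i) and (ii) follow from Lemma \ref{lem:phi}.
\end{proof}

\begin{remark}
The right-hand side of (ii) can be infinite even for odd weights. If
$k=\bar\F_p$, then $H^1$ of the canonical lift of an ordinary elliptic curve
over $\F_p$ is $\Qp\oplus\Qp(-1)$. So a hypothesis on $k$ is needed for the
$p$-part as well, although none is made in \cite{KT}, Thm.\ 1.2 (i). We do not
use the theorems of \cite{KT}.
\end{remark}

\section{$\ell$-adic representations}\label{sec:l}

In this section $K$ has finite degree $d$ over $\Qp$. For $q=p^f>1$, we call
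$\Phi\in G_K$ a {\it $q$-Frobenius} if it induces the inverse of
$x\mapsto x^q$ on $\bar k$. If $V_p$ is potentially crystalline, the Weil
group acts linearly on $\Dpst(V_p)$ in the usual way: inertia acts naturally,
and a $q$-Frobenius $\Phi$ acts by $\Phi\circ\f^f$.

\begin{definition}\label{def:system}
A {\it pure system} of weight $i$ and dimension $b$ is a family $(V_\ell)$ of
$b$-dimensional $\ell$-adic representations of $G_K$, one for each prime
$\ell$, such that:

\sn
(a) $I_K$ has finite image on $V_\ell$ for $\ell\ne p$, and $V_p$ is
potentially crystalline with Hodge--Tate weights in $[0,i]$;

\sn
(b) every $q$-Frobenius has the same characteristic polynomial on $\Dpst(V_p)$
and on all $V_\ell$, $\ell\ne p$; this polynomial has coefficients in $\Z$,
and its complex roots have absolute value $q^{i/2}$.
\end{definition}

\begin{lemma}\label{lem:inertia}
For a pure system, the actions of $I_K$ on $\Dpst(V_p)$ and on the $V_\ell$,
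$\ell\ne p$, have the same kernel $I'$. Its index $\varepsilon$ is at most
$12^b$.
\end{lemma}

\begin{proof}
Let $\s\in I_K$ and let $\Phi$ be a Frobenius. The traces of $\s\Phi^n$ are
rational and the same on all these spaces for $n\geq1$. By the
Cayley--Hamilton theorem for the invertible operator $\Phi$, this holds also
for $n=0$. So the representations of $I_K$ have the same rational character,
and hence the same kernel.

By Schur's theorem (\cite{SerreB}, Lect.\ I, \S2), a finite $p$-group with a
faithful rational character of degree $b$ has order at most
$p^{pb/(p-1)^2}\leq4^b$. This applies to the image of wild inertia. The
quotient of $I_K/I'$ by this image is cyclic. The characteristic polynomial of
an element of $I_K/I'$ is a product of cyclotomic polynomials. Since
$m\leq3^{\phi(m)}$ for Euler's function $\phi$, the order of that element is
at most $3^b$.
\end{proof}

\begin{theorem}\label{thm:system}
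Let $(V_\ell)$ be a pure system of odd weight $i$ and dimension $b$. Let
$T_\ell\subset V_\ell$ be $G_K$-stable lattices, and put
$V/T=\bigoplus_\ell V_\ell/T_\ell$. Then the inequality \eqref{eq:main} holds.
\end{theorem}

\begin{proof}
We may assume $b\geq1$. Let $q=\#k_M$, so that $q\leq p^{2d}$ by Lemma
\ref{lem:residue}. Choose a $q$-Frobenius $\Phi\in G_M$, and let $P$ be its
characteristic polynomial. Since $i$ is odd,
\begin{equation}\label{eq:P}
  0<|P(q^r)|\leq(2q^i)^b\leq p^{3dib}\qquad(0\leq r\leq i).
\end{equation}
For $\ell\ne p$, the kernel of $\Phi-1$ on $V_\ell/T_\ell$ has order
$|P(1)|_\ell^{-1}$. So the order of the prime-to-$p$ part of $(V/T)^{G_M}$
divides $P(1)$.

Let $K'$ be the fixed field of the closed subgroup generated by $I'$ and
$\Phi$. This subgroup meets $I_K$ in $I'$. Thus $K'/K$ is finite,
$e_{K'}\leq d\varepsilon$, and $V_p$ is crystalline over $K'$. Put $L=MK'$.
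Since $\Phi\in G_L$, both $K'$ and $L$ have residue field $\F_q$. The field
$L$ lies between $K'_\infty$ and $K'(K'^{1/p^\infty})$. The group
$\Gal(L/K'_\infty)$ embeds in $\Gal(M/K_\infty)$, so it is generated by $d+1$
elements. Theorem \ref{thm:3} (i), applied over $K'$ with $h=i$, gives
$$
  \#(V_p/T_p)^{G_M}\ \leq\ \#(V_p/T_p)^{G_L}\ \leq\ p^{cb}\prod_{r\in R}|P(q^r)|,
$$
where $p^c\leq(pd\varepsilon\min(i,b))^{O(di)}$. Now $\#R\leq\min(i+1,b)$ and
$\min(i,b)\leq p^{\min(i,b)}$. So \eqref{eq:P} yields
\begin{equation}\label{eq:final}
  |P(1)|\cdot\#(V_p/T_p)^{G_M}\ \leq\ \bigl(p^{\min(i,b)}d\varepsilon\bigr)^{Cdib}
\end{equation}
for an absolute constant $C$.
\end{proof}

\section{Cohomologies}\label{sec:coh}

We recall two facts. For a proper smooth variety over $\F_q$, the Frobenius
has the same characteristic polynomial on the $j$-th $\ell$-adic and
crystalline cohomologies; this polynomial has integer coefficients, and its
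roots have absolute value $q^{j/2}$ (\cite{Deligne}, \cite{KM}, \cite{CLS}).
If $k$ is perfect and $X$ has good reduction, then
$H^j_{\mathrm{et}}(\XKbar,\Qp)$ is crystalline with Hodge--Tate weights in
$[0,j]$, and its $\Dcr$ is the rational crystalline cohomology of the special
fiber (\cite{Tsuji}).

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Lemma \ref{lem:inertia} and Theorem \ref{thm:system}, it suffices to show
that the $\Hiet(\XKbar,\Q_\ell)$ form a pure system of weight $i$. Condition
(a) holds because $X$ has potentially good reduction.

Let $\Phi$ be a $q$-Frobenius. By Ochiai (\cite{Ochiai}, Thms.\ B and D), for
each $n\geq1$ the alternating sum of the traces of $\Phi^n$ on the
$H^j_{\mathrm{et}}(\XKbar,\Q_\ell)$ is an integer independent of $\ell\ne p$,
and it equals the corresponding sum for $\Dpst$ of the $p$-adic cohomology.
So the alternating product of the characteristic polynomials of $\Phi$ is one
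and the same rational function over $\Q$ in all these theories. A power of
$\Phi$ lies in the Galois group of a field of good reduction. So the
eigenvalues in degree $j$ are algebraic integers all of whose conjugates have
absolute value $q^{j/2}$. Hence the factor of degree $i$ is determined by the
product, and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Lift a $p$-basis of $k$ to $\O_K$, adjoin to $K$ compatible systems of
$p$-power roots of these lifts, and let $K'$ be the completion. It is
discretely valued, with $e_{K'}=e_K$, and its residue field $k'$ is the
perfection of $k$. The field $L=MK'$ lies between $K'_\infty$ and
$K'(K'^{1/p^\infty})$, and $G_L=G_M$.

By the hypothesis on $k$, there is a finitely generated subfield
$k_0\subset k'$ over which $Y\otimes k'$ is defined, and such that $k'$ is the
perfection of a purely transcendental extension of $k_0$. In particular
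$G_{k'}\to G_{k_0}$ is surjective. Spread $Y$ out to a proper smooth morphism
$\mathcal Y\to S$, where $S$ is smooth and connected over $\F_p$ with function
field $k_0$. For $\ell\ne p$, the group $G_{K'}$ acts on $V_\ell$ through
$\pi_1(S)$.

The $i$-th relative crystalline cohomology of $\mathcal Y$ is a convergent
$F$-isocrystal on $S$, whose fibers are the rational crystalline cohomologies
of the fibers (\cite{Ogus}, \S3). After shrinking $S$, its Newton polygon is
constant. It then has a slope filtration, and the graded piece of integral
slope $r$, with its Frobenius divided by $p^r$, corresponds to a $p$-adic
representation of $\pi_1(S)$ (Grothendieck, Katz and Crew; see
\cite{Kedlaya}, \S\S3--4). The pull-back of this representation to $G_{k'}$ is
the $U_r$ of Theorem \ref{thm:3}.

Choose a closed point $s\in S$, and put $n=(2e_K^2)!$ and $q=(\#k(s))^n$. Let
$P$ be the characteristic polynomial of the $q$-Frobenius on the $i$-th
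cohomology of $\mathcal Y_s$. These depend only on $Y$, $i$ and $e_K$. Lift a
geometric Frobenius at $s$ from $\pi_1(S)$ to $G_{k'}$, and let $\Phi$ be the
$n$-th power of the lift. By Lemma \ref{lem:residue} (i), $\Phi\in G_{k_L}$.

On $V_\ell$, $\ell\ne p$, the element $\Phi$ has characteristic polynomial
$P$. On $U_r$ its eigenvalues are the $\alpha/q^r$, for the roots $\alpha$ of
$P$ with $v(\alpha)=v(q^r)$. So the kernel of $\Phi-1$ has order
$|P(1)|_\ell^{-1}$ on $V_\ell/T_\ell$, and order at most $|P(q^r)|_p^{-1}$ on
any $U_r/U_r^\circ$. By Theorem \ref{thm:3} (ii) with $\delta=4b^2$, where $b$
is the $i$-th Betti number,
\begin{equation}\label{eq:fiber}
  \#(V/T)^{G_M}\ \leq\ (p\,e_K\,b)^{O(ib^3)}\prod_{r=0}^i|P(q^r)| .
\end{equation}
Here we assume $b\geq1$, as we may, and we have used that $P(q^r)\ne0$ since
$i$ is odd.
\end{proof}

\section{Examples}\label{sec:ex}

In this section $K$ is any finite extension of $\Qp$, and $q=\#k$.

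\begin{proposition}\label{prop:ex1}
For every odd $i\geq1$ and even $b\geq2$, there is an $X$ with good reduction
and $i$-th Betti number $b$ such that $\#(V/T)^{G_K}\geq p^{ib/4}$.
\end{proposition}

\begin{proof}
If $P$ is the characteristic polynomial of a $q$-Frobenius, then the
prime-to-$p$ parts of $\#(V/T)^{G_K}$ and $|P(1)|$ agree. For $i=2m+1\geq3$,
let $X$ be the product of $\mathbb P^m$ and a curve of genus $b/2$ with good
reduction. Then $P(1)\equiv1\pmod p$ and
$|P(1)|\geq(q^{i/2}-1)^b\geq p^{ib/4}$. For $i=1$, lift an elliptic curve over
$\F_p$ with $p+1$ points to $\Zp$ and take its $(b/2)$-th power. The order is
then at least $(p+1)^{b/2}$.
\end{proof}

Larger groups arise when one Weil polynomial has many roots which are
$p$-adically close to different powers of $q$.

\begin{proposition}\label{prop:ex2}
For every odd $i\geq9$ and even $b\geq4$, there are a pure system $(V_\ell)$
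of weight $i$ and dimension $b$ with $\varepsilon=1$, and a $G_K$-stable
lattice $T_p\subset V_p$, such that
$$
  \#(V_p/T_p)^{G_{K_\infty}}\ \geq\ q^{ib\min(i,b)/512}.
$$
Moreover, there is an abelian variety $A/K$ with good reduction such that each
$V_\ell$ is a direct summand of $\Hiet(A_{\bar K},\Q_\ell)$.
\end{proposition}

\begin{proof}
Put $m=\min(\lfloor i/8\rfloor,\lfloor b/4\rfloor)\geq\min(i,b)/16$ and
$n=m(i-1)/2$. Define monic polynomials $D_l\in\Z[y]$ by $D_0=1$ and
$D_l(Z+q^i/Z)=Z^l+(q^i/Z)^l$ for $l\geq1$. Then $D_l\equiv y^l\pmod p$. Put
$y_r=q^r+q^{i-r}$ and $J=\prod_{r=1}^m(y-y_r)$. Since $D_0,\dots,D_{m-1}$ form
a basis of $\Z[y]/(J)$, there are integers $0\leq a_l<q^n$ such that
$$
  S=D_{2m}+D_m+\sum_{l<m}a_lD_l\ \in\ (J,q^n).
$$
Put $P_1(Z)=Z^{2m}S(Z+q^i/Z)$, a monic polynomial of degree $4m$.

We locate its complex roots by a standard argument (cf.\ \cite{DH}). We have
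$$
  \Bigl|\frac{S(2q^{i/2}\cos\vartheta)}{2q^{im}}-\cos2m\vartheta\Bigr|
  \ \leq\ q^{-im/2}+\sum_{j\geq1}q^{-ij/2}\ <\ 1 .
$$
So $S$ changes sign $2m$ times on $[-2q^{i/2},2q^{i/2}]$. Hence all roots of
$P_1$ have absolute value $q^{i/2}$.

Next we locate the $p$-adic roots. Since $J\equiv y^m\pmod p$, we have
$S\equiv JJ_1\pmod{q^n}$ with $J_1\equiv y^m+1\pmod p$. So $S$ has $m$ unit
roots. For $1\leq r\leq m$, the number $S(y_r)$ is divisible by $q^n$, while
$S'(y_r)$ divides $q^{m(m-1)}$ in $\Zp$. As $n>2m^2$, Hensel's lemma gives a
root $y_r'\in\Zp$ of $S$ with $y_r'\equiv y_r\pmod{q^{n-m(m-1)}}$. The
polynomial $Z^2-y_r'Z+q^i$ has a root $\alpha_r\in q^r\Zp^\times$. Evaluating
it at $q^r$ gives $(q^r-\alpha_r)(q^r-q^i/\alpha_r)=q^r(y_r-y_r')$, whence
\begin{equation}\label{eq:close}
  \alpha_r/q^r\equiv1\pmod{q^{n-m^2}},\qquad n-m^2\geq mi/4 .
\end{equation}
In particular, all roots $\alpha$ of $P_1$ have integral slope
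$v(\alpha)/v(q)$.

Let $P$ be the product of $P_1^{\lfloor b/4m\rfloor}$ and the power of
$Z^2-Z+q^i$ which makes the degree $b$. For $\ell\ne p$, let $V_\ell$ be the
unramified semisimple representation with Frobenius polynomial $P$. Let $U_r$
be the unramified semisimple $p$-adic representation whose Frobenius
eigenvalues are the $\alpha/q^r$, for the roots $\alpha$ of $P$ of slope $r$.
Put $V_p=\bigoplus_rU_r(-r)$. This is a pure system with $\varepsilon=1$. Let
$T_p$ be a direct sum of stable lattices in the $U_r(-r)$. By
\eqref{eq:close},
$$
  \log_q\#(V_p/T_p)^{G_{K_\infty}}\ \geq\ \frac b{8m}\cdot m\cdot\frac{mi}4
  \ \geq\ \frac{ib\min(i,b)}{512}.
$$

It remains to construct $A$. Let $\alpha$ be a root of $P$. Its slopes $r(w)$
at the places $w\mid p$ of $\Q(\alpha)$ are non-negative integers with
$r(w)+r(\bar w)=i$. In particular $w\ne\bar w$. So we can write
$r=r_1+\dots+r_i$, with $r_j(w)\in\{0,1\}$ and $r_j(w)+r_j(\bar w)=1$. This
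gives a factorization $(\alpha)=\mathfrak a_1\cdots\mathfrak a_i$ into ideals
with $\mathfrak a_j\bar{\mathfrak a}_j=(q)$ and $\mathfrak a_j$ prime to
$\bar{\mathfrak a}_j$. Choose $\nu\geq1$ with $\mathfrak a_j^\nu=(x_j)$ for
all $j$, and let $\beta_j$ be a $2\nu$-th root of $q^\nu x_j/\bar x_j$. Each
$\beta_j$ is an ordinary $q$-Weil number of weight $1$. The quotient
$\alpha/\prod\beta_j$ is a root of unity, which we absorb into $\beta_1$.

By Honda--Tate theory and the K\"unneth formula, $P$ therefore divides the
Frobenius polynomial of $H^i$ of some ordinary abelian variety over $k$. Let
$A$ be the generic fiber of its canonical lift, extended to $K$. Its
cohomologies are semisimple, and the $p$-adic one is a direct sum of Tate
twists of unramified representations. So they contain the $V_\ell$ as direct
summands.
\end{proof}

\section{Applications}\label{sec:app}

We first write out the case of abelian varieties.

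\begin{theorem}\label{thm:av}
Let $K$ have degree $d$ over $\Qp$, and let $A/K$ be an abelian variety of
dimension $g$ with potentially good reduction. Let $\varepsilon\leq144^g$ be
the order of the image of $I_K$ on its $\ell$-adic Tate module, $\ell\ne p$.
Then $\#A(M)_\tor\leq(pd\varepsilon)^{2Cdg}$. In particular,
$\#A(M)_\tor\leq(pd)^{2Cdg}$ if $A$ has good reduction.
\end{theorem}

\begin{proof}
Take $X$ to be the dual of $A$, $i=1$, and
$T=H^1_{\mathrm{et}}(\XKbar,\widehat\Z)$. Let $\Phi$ and $P$ be as in the
proof of Theorem \ref{thm:system}. Since $\mu_{p^\infty}\subset M$, we have
$A(M)[p^\infty]\simeq(V_p/T_p)^{G_M}$. For $\ell\ne p$, the element
$\Phi^{-1}$ has characteristic polynomial $P$ on the Tate module of $A$. So
the prime-to-$p$ part of $A(M)_\tor$ has order at most $|P(1)|$. Now apply
\eqref{eq:final}.
\end{proof}

Kubo and Taguchi (\cite{KT}, Thm.\ 6.1) used their theorem to show that the
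kernels in the control theorem for Selmer groups are bounded along a Kummer
tower. We can now bound them independently of the abelian variety.

\begin{theorem}\label{thm:control}
Let $F$ be a number field, let $a_1,\dots,a_n\in F^\times$, and put
$L=F(\mu_{p^\infty},a_1^{1/p^\infty},\dots,a_n^{1/p^\infty})$. Let $A/F$ be an
abelian variety of dimension $g$ with potentially good reduction at some place
above $p$. Let $d$ and $\varepsilon$ be as in Theorem \ref{thm:av} for the
completion at that place. Then, for every finite extension $F'/F$ inside $L$,
the kernel of the restriction map of $p^\infty$-Selmer groups
$\Sel_p(A/F')\to\Sel_p(A/L)$ has order at most $(pd\varepsilon)^{2Cdg(n+2)}$.
\end{theorem}

\begin{proof}
The kernel embeds in $H^1(\Gal(L/F'),A(L)[p^\infty])$. The group $\Gal(L/F')$
is an extension of a closed subgroup of $\Zp^\times$ by a closed subgroup of
$\Zp^n$, so it is topologically generated by $n+2$ elements. Hence this
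cohomology group has order at most $(\#A(L)[p^\infty])^{n+2}$. The field $L$
embeds in the field $M$ attached to the completion, so Theorem \ref{thm:av}
applies.
\end{proof}

\end{document}
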